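\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\intO}{\int_\Omega}
\newcommand{\intB}{\int_{\partial\Omega}}
\newcommand{\ve}{\mathbf v}
\newcommand{\we}{\mathbf w}
\newcommand{\ue}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\gb}{\mathbf g}
\newcommand{\yb}{\mathbf y}
\newcommand{\nb}{\mathbf n}
\newcommand{\fr}{\mathbf F}
\newcommand{\vfr}{\mathbf G}
\newcommand{\vp}{\boldsymbol\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dyw}{div}
\DeclareMathOperator{\rot}{curl}
\DeclareMathOperator{\tr}{tr}
\newtheorem{tw}{Theorem}[section]
\newtheorem{defn}[tw]{Definition}
\newtheorem{stw}[tw]{Proposition}
\newtheorem{lemat}[tw]{Lemma}
\numberwithin{equation}{section}

\title{On steady vacuumless compressible flow\\ at the critical growth of pressure}
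\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady barotropic Navier--Stokes system in a bounded domain, with slip boundary conditions, a pressure singular at vacuum and forces of any size. In the plane we prove that weak solutions exist, and that all of them have density bounded away from $0$ and infinity, as soon as the pressure grows at least linearly. Earlier results required growth $\varrho^\gamma$ with $\gamma>1$. The upper bound holds also for the isothermal gas. The exponent $1$ is optimal: for every $\gamma<1$ there is a solution with a smooth force and unbounded density, and there is a potential force in $L^q$, $q>2$, for which no solution has bounded density. In three dimensions we obtain existence and the same bounds for $\gamma\ge3$.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a bounded domain. The density $\varrho\ge0$ and the velocity $\ve$ of a barotropic Newtonian fluid in steady motion obey
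\begin{equation}\label{NS}
\dyw(\varrho\ve\otimes\ve)+\nabla\pi(\varrho)=\dyw\mathbb S(\ve)+\varrho\fr+\vfr,\qquad \dyw(\varrho\ve)=0\qquad\text{in }\Omega .
\end{equation}
Here $\mathbb S(\ve)=2\mu\mathbb D(\ve)+\nu(\dyw\ve)\mathbb I$ is the viscous stress, $\mathbb D(\ve)$ is the symmetric gradient, and $\fr$, $\vfr$ are given forces. We impose slip conditions with a constant friction coefficient $f$, and we fix the mean density $h$:
\begin{equation}\label{BC}
\ve\cdot\nb=0,\quad \nb\cdot\mathbb S(\ve)\cdot\boldsymbol\tau+f\ve\cdot\boldsymbol\tau=0\quad\text{on }\partial\Omega,\qquad \intO\varrho=h|\Omega|.
\end{equation}
The vector $\nb$ is the outer normal and $\boldsymbol\tau$ is any tangent vector. Our main concern is with pressure laws singular at vacuum,
\begin{equation}\label{sing}
\lim_{\varrho\to0^+}\pi(\varrho)=-\infty,
\end{equation}
which for some $a,\gamma,\varrho_1>0$ satisfy
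\begin{equation}\label{growth}
\pi(\varrho)\ge a\varrho^\gamma\qquad\text{for }\varrho\ge\varrho_1 .
\end{equation}
For $N=2$, $\gamma>1$, bounded forces and non-decreasing $\pi\in C^1$, {\L}asica \cite[Theorem 1.2]{las} constructed a solution whose density is bounded away from $0$ and infinity. We ask how far the exponent $\gamma$ can be lowered.

\subsection{Discussion of the theory}
The theory of \eqref{NS} with large data begins with Lions \cite{lions}; see also \cite{ns}. Weak solutions in three dimensions were later obtained for all $\gamma>1$ by Jiang and Zhou \cite{jz}, Jessl\'e and Novotn\'y \cite{jn}, and Plotnikov and Weigant \cite{pw}, under periodic, slip and no-slip conditions respectively. For the isothermal law $\pi=a\varrho$, planar weak solutions were constructed by Frehse, Steinhauer and Weigant \cite{fsw1,fsw2}, and axisymmetric ones by Fan and Jiang \cite{fj}. These isothermal results give no pointwise control of the density.

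Such control has required faster growth. Lions \cite{lions} obtained locally bounded densities for $\gamma>1$ if $N=2$ and for $\gamma\ge3$ if $N=3$. Under slip conditions, Mucha and Pokorn\'y constructed solutions with density bounded up to the boundary, for $\gamma>1$ if $N=2$ \cite{mp} and for $\gamma>3$ if $N=3$ \cite{pm}. Their scheme is the one adapted to \eqref{sing} in \cite{las}, where a three-dimensional analogue is expected but not proved.

In that scheme the density is cut off at a level $m$, and $\pi(m)$ is compared with the effective viscous flux
\begin{equation}\label{G}
G=\pi(\varrho)-\lambda\dyw\ve,\qquad \lambda=2\mu+\nu .
\end{equation}
In the plane the convective term contributes $m^{1+\delta}$ to the bound for $\|G\|_\infty$, so the comparison fails at $\gamma=1$.

We use instead two estimates for the momentum $\varrho\ve$. The first is a higher integrability estimate in the spirit of Meyers \cite{meyers}; for the incompressible Stokes system with a critical drift, see \cite{ct}. We need the size of the gain in the exponent, which is of order $1/\|\varrho\ve\|_2$. It gives, roughly, $\|\ve\|_\infty\le C\|\varrho\ve\|_2^{1/2}$. The second estimate comes from the determinant of the momentum flux and gives, roughly, $\|\varrho\ve\|_2\le C\|\ve\|_\infty$. Determinants of divergence-free tensors were used to estimate flows by Serre \cite{serre}. Our tensor has no sign, and we treat it by the Miranda--Talenti identity \cite{talenti}.

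\subsection{Statement of results}
We assume throughout that
\begin{equation}\label{H1}
\begin{gathered}
\partial\Omega\in C^N,\qquad \mu>0,\quad 2\mu+N\nu>0,\quad h>0,\quad f\ge0,\\
\text{if $f=0$, then no non-zero rigid motion is tangent to }\partial\Omega .
\end{gathered}
\end{equation}
The last condition is not listed in \cite[Theorem 1.2]{las}, but it cannot be omitted. In a disc centred at $0$, with $f=0$, $\fr=0$ and $\vfr=x^\perp$, testing with $x^\perp$ shows that there is no solution. The forces satisfy
\begin{equation}\label{H2}
\begin{gathered}
\fr,\vfr\in L^q(\Omega)\quad\text{for some }N<q<\infty,\\
\text{if $N=2$, then }\fr-\nabla\Phi\in L^\infty(\Omega)\text{ for some }\Phi\in W^{1,q}(\Omega).
\end{gathered}
\end{equation}
In particular, all bounded forces are allowed. The pressure is a continuous function $\pi\colon[0,\infty)\to[-\infty,\infty)$, finite on $(0,\infty)$. Thus either \eqref{sing} holds or $\pi(0)$ is finite.

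We write $u_\Omega$ for the mean of $u$, and $\|\cdot\|_s$, $\|\cdot\|_{k,s}$ for the norms of $L^s(\Omega)$, $W^{k,s}(\Omega)$. Let $M^s=\{\we\in W^{1,s}(\Omega)^N:\we\cdot\nb=0\text{ on }\partial\Omega\}$, and let $\|\cdot\|_{-1,s}$ be the norm of $(M^{s'})^*$. By \eqref{H1} and Korn's inequality,
\[
A(\we,\vp)=\intO\mathbb S(\we):\nabla\vp+f\intB\we\cdot\vp
\]
is a scalar product on $M^2$ equivalent to the usual one.

\begin{defn}\label{def}
A weak solution to \eqref{NS}, \eqref{BC} is a pair $(\varrho,\ve)\in L^1(\Omega)\times M^2$ such that $\varrho\ge0$, $\varrho_\Omega=h$, $\varrho\fr\in L^1(\Omega)$, the functions $\pi(\varrho)$ and $\varrho|\ve|^2$ belong to $L^2(\Omega)$, and
\begin{gather}
\intO\varrho\ve\cdot\nabla\eta=0,\label{mass}\\
A(\ve,\vp)-\intO\pi(\varrho)\dyw\vp=\intO(\varrho\ve\cdot\nabla\vp)\cdot\ve+\intO(\varrho\fr+\vfr)\cdot\vp\label{mom}
\end{gather}
for all $\eta\in C^1(\overline\Omega)$ and all $\vp\in C^1(\overline\Omega)^N$ tangent to $\partial\Omega$.
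\end{defn}

Every term of the momentum flux is thus required to be square integrable. Such pairs are also weak solutions in the sense of \cite{las}.

\begin{tw}\label{main}
Assume \eqref{H1}, \eqref{H2} and \eqref{growth}, with $\gamma\ge1$ if $N=2$ and $\gamma\ge3$ if $N=3$.
\begin{enumerate}
\item[(a)] There are constants $m_0$ and $C(s)$, depending only on the data, such that every weak solution satisfies
\[
\varrho\le m_0\ \text{ a.e. in }\Omega,\qquad \|\ve\|_{1,s}\le C(s)\ \text{ for all }s<\infty .
\]
If \eqref{sing} holds, then also $\varrho\ge1/n_0$ a.e. in $\Omega$, with $n_0<\infty$ depending only on the data.
\item[(b)] If $\pi$ is non-decreasing, then a weak solution exists.
\end{enumerate}
\end{tw}

Part (a) does not need monotonicity, and neither part needs differentiability of $\pi$. In \cite{las} the bounds take the form $\|\pi(\varrho)\|_\infty\le\|G\|_\infty$. This inequality remains valid, by \eqref{cond} below.

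In the plane, both parts of Theorem \ref{main} are false for every smaller exponent.

\begin{tw}\label{sharp}
Let $N=2$, assume \eqref{H1}, and let $0<\gamma<1$. Let $\pi\in C^\infty(0,\infty)$ satisfy \eqref{sing}, $\pi'>0$, and $\pi(\varrho)=\varrho^\gamma$ for large $\varrho$.
\begin{enumerate}
\item[(a)] For $\fr=0$ and some $\vfr\in C_c^\infty(\Omega)^2$ there is a weak solution with $\varrho\notin L^\infty(\Omega)$ and $\ve\notin W^{1,1+1/\gamma}(\Omega)$.
\item[(b)] There are $q>2$ and $\Phi\in W^{1,q}(\Omega)$ such that for $\fr=\nabla\Phi$, $\vfr=0$ no weak solution has bounded density. If $\gamma<\frac12$, then $\fr$ can be chosen bounded.
\end{enumerate}
\end{tw}

Two questions are left open. If $\frac12\le\gamma<1$ and only bounded forces are admitted, we do not know whether at least one solution with bounded density always exists. We also make no claim that the exponent $3$ is optimal for $N=3$.

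Section 2 contains the proof of Theorem \ref{main}(a). In Section 3 we solve an approximate system. In Section 4 we pass to the limit and obtain Theorem \ref{main}(b). Theorem \ref{sharp} is proved in Section 5.

\section{A priori estimates}
In this section $(\varrho,\ve)$ is any weak solution, under the hypotheses of Theorem \ref{main}(a). We may take $\gamma=1$ if $N=2$ and $\gamma=3$ if $N=3$. Fix $C_0\ge1$ such that
\begin{equation}\label{C0}
t^\gamma\le C_0(1+\pi_+(t))\ \text{ for }t\ge0,\qquad \pi\le C_0\ \text{ on }[0,2h],\qquad \pi\ge-C_0\ \text{ on }[h/2,\infty),
\end{equation}
where $\pi_+=\max(\pi,0)$. Positive constants $C$, $c$ depend on the data, but \emph{they depend on $\pi$ only through $C_0$}. We put
\[
p=\pi(\varrho),\qquad \bb=\varrho\ve,\qquad \gb=\varrho\fr+\vfr,\qquad s_0=\min(q,3).
\]
By \eqref{C0}, $\varrho\in L^{2\gamma}$. Hence $\bb\in L^N$: for $N=2$ because $2|\bb|\le\varrho+\varrho|\ve|^2$, and for $N=3$ because $\varrho,\ve\in L^6$. Sobolev's inequality gives the embedding
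\begin{equation}\label{emb}
L^r\subset(M^{s'})^*\qquad\text{if }\ 2<s<\infty,\quad \tfrac1r\le\tfrac1s+\tfrac1N .
\end{equation}
Therefore
\begin{equation}\label{dual}
\|\gb\|_{-1,s_0}\le C(1+\|\varrho\|_{2\gamma}),\qquad \|\bb\cdot\nabla\we\|_{-1,s}\le C(s)\|\bb\|_N\|\we\|_{1,s}\quad(2<s<\infty).
\end{equation}
By density, \eqref{mass} holds for $\eta\in W^{1,N'}$ and \eqref{mom} holds for $\vp\in M^2$.

\subsection{Higher integrability}
\begin{stw}\label{meyers}
Let $K=1+\|\bb\|_N$. There is $c\in(0,s_0-2)$ such that
\[
\|\ve\|_{1,2+c/K}\le C\|\gb\|_{-1,s_0}.
\]
\end{stw}

The proof eliminates the pressure by means of the following identity. Versions of it underlie the density bounds in \cite{lions,mp,las}.

\begin{lemat}\label{level}
Let $0\le\sigma\in L^2(\Omega)$ and $\ue\in M^2$ satisfy $\intO\sigma\ue\cdot\nabla\eta=0$ for all $\eta\in C^1(\overline\Omega)$. Then $\intO\beta(\sigma)\dyw\ue=0$ for every Borel function $\beta$ with $\beta(\sigma)\in L^2(\Omega)$.
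\end{lemat}
\begin{proof}
Extend $\sigma$ by zero and $\ue$ to a field in $W^{1,2}(\mathbb R^N)$. Then $\dyw(\sigma\ue)=0$ in $\mathbb R^N$. For $\sigma\in L^2$ and $\ue\in W^{1,2}$, the renormalisation theorem of DiPerna and Lions \cite{dl} (see also \cite[Chapter 3]{ns}) yields
\[
\dyw(B(\sigma)\ue)+(\sigma B'(\sigma)-B(\sigma))\dyw\ue=0\quad\text{in }\mathcal D'(\mathbb R^N)
\]
for every compactly supported $B\in C^1([0,\infty))$. Given $\beta\in C_c(0,\infty)$, take $B(t)=-t\int_t^\infty\beta(s)s^{-2}\dd s$. Then $tB'-B=\beta$ and $B(0)=0$. A test function equal to $1$ near $\overline\Omega$ gives the assertion for this $\beta$.

It follows that the image under $\sigma$ of the signed measure $\dyw\ue\dd x$ on $\Omega$ vanishes on $(0,\infty)$. Its total mass is $\intO\dyw\ue=0$, so it vanishes identically. This settles bounded $\beta$, and truncation gives the general case.
\end{proof}

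Let $\mathcal E$ be the orthogonal projection of $L^2(\Omega)$ onto the subspace of Borel functions of $\varrho$. It is a conditional expectation, so it preserves means and does not increase any $L^s$ norm. Lemma \ref{level} says that
\begin{equation}\label{cond}
\ve\in V:=\{\we\in M^2:\mathcal E\dyw\we=0\},\qquad\text{or equivalently}\qquad p=\mathcal EG .
\end{equation}
We shall treat $V$ like the space of solenoidal fields in the Stokes problem. For this we need two standard results of linear elliptic theory; see \cite{adn,ns,mp,pm} and \cite[Theorems 2.4, 2.5]{las}.

\begin{tw}[Neumann problem]\label{neumann}
Let $1<s<\infty$. For $\eta\in L^s$ there is a unique $\phi=\mathcal N\eta\in W^{2,s}$ of mean zero with $\Delta\phi=\eta-\eta_\Omega$ and $\nabla\phi\in M^s$. For $\yb\in L^s$ there is a unique $z=\mathcal Z\yb\in W^{1,s}$ of mean zero with $\intO(\nabla z-\yb)\cdot\nabla\xi=0$ for all $\xi\in W^{1,s'}$. The operators $\mathcal N\colon L^s\to W^{2,s}$ and $\mathcal Z\colon L^s\to W^{1,s}$ are bounded.
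\end{tw}

\begin{tw}[Lam\'e system]\label{lame}
Let $2\le s<\infty$ and $\ell\in(M^{s'})^*$. If $\we\in M^2$ and $A(\we,\vp)=\langle\ell,\vp\rangle$ for all $\vp\in M^2$, then $\|\we\|_{1,s}\le C(s)\|\ell\|_{-1,s}$.
\end{tw}

Let $\mathbb K\we=\we\cdot\nabla\nb$ be the shape operator of $\partial\Omega$. For $\we,\vp\in M^2$ we have, with summation over repeated indices,
\begin{equation}\label{MT}
\intO(\partial_iw_j\,\partial_j\varphi_i-\dyw\we\dyw\vp)=-\intB\mathbb K\we\cdot\vp .
\end{equation}
Indeed, for $C^1$ tangent fields the left side equals $\intB(\we\cdot\nabla\vp)\cdot\nb$, and $\we\cdot\nabla(\vp\cdot\nb)=0$ on $\partial\Omega$. The general case follows by density. In particular, if $\nabla\phi\in M^2$, then
\begin{equation}\label{grad}
A(\we,\nabla\phi)=\lambda\intO\dyw\we\,\Delta\phi+\intB\mathbb B\we\cdot\nabla\phi,\qquad \mathbb B=f\mathbb I-2\mu\mathbb K .
\end{equation}

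\begin{lemat}\label{stokes}
Let $2\le s<\infty$ and $\ell\in(M^{s'})^*$. Define $\we=\mathcal S\ell\in V$ by $A(\we,\vp)=\langle\ell,\vp\rangle$ for all $\vp\in V$. There is a unique $Q\in L^2$ of mean zero such that
\begin{equation}\label{st}
A(\we,\vp)-\intO Q\dyw\vp=\langle\ell,\vp\rangle\qquad\text{for all }\vp\in M^2 .
\end{equation}
Moreover $\|\we\|_{1,s}+\|Q\|_s\le C(s)\|\ell\|_{-1,s}$, with $C(s)$ independent of $\varrho$.
\end{lemat}
\begin{proof}
The operator $\mathcal E\dyw$ maps $M^2$ onto the closed space $\{Q\in L^2:\mathcal EQ=Q,\ Q_\Omega=0\}$, since $\nabla\mathcal N$ is a right inverse. Its kernel is $V$, and the functional $A(\we,\cdot)-\ell$ vanishes there. So \eqref{st} holds with some $Q$ in that space. It is unique because $\dyw M^2$ contains all $L^2$ functions of mean zero.

The function $R=Q-\lambda\dyw\we$ has mean zero, and $\mathcal ER=Q$. Take $\vp=\nabla\mathcal N\eta$ with $\eta\in L^2$. By \eqref{grad} and \eqref{st},
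\[
\intO R\eta=\intB\mathbb B\we\cdot\vp-\langle\ell,\vp\rangle\le C(s)\big(\|\we\|_{L^s(\partial\Omega)}+\|\ell\|_{-1,s}\big)\|\eta\|_{s'} .
\]
This bounds $\|R\|_s$, and $\|Q\|_s\le\|R\|_s$. Theorem \ref{lame} then gives
\[
\|\we\|_{1,s}+\|Q\|_s\le C(s)\big(\|\we\|_{L^s(\partial\Omega)}+\|\ell\|_{-1,s}\big).
\]
For $s\le4$ the boundary norm is at most $C\|\we\|_{1,2}\le C\|\ell\|_{-1,2}$. For $s>4$ it is at most $C\|\we\|_{1,4}$, which has just been estimated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meyers}]
On the Banach space $V_0=V\cap M^{s_0}$ define $\mathcal L\we=\mathcal S(\bb\cdot\nabla\we)$. By \eqref{dual} and Lemma \ref{stokes}, $\mathcal L$ is a bounded operator on $V_0$ of norm at most $C_1K$. For $\we,\vp\in V_0$ we have $\we\cdot\vp\in W^{1,N'}$, so \eqref{mass} gives
\[
A(\mathcal L\we,\vp)+A(\we,\mathcal L\vp)=\intO\bb\cdot\nabla(\we\cdot\vp)=0 .
\]
Hence the group $e^{t\mathcal L}$ preserves $A$. For $t\ge0$, the field $\we_t=e^{-t\mathcal L}\mathcal S\gb$ therefore satisfies
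\[
\|\we_t\|_{1,2}\le C\|\gb\|_{-1,s_0},\qquad \|\we_t\|_{1,s_0}\le Ce^{C_1Kt}\|\gb\|_{-1,s_0}.
\]
Let $s=2+c/K$ and write $\frac1s=\frac{1-\theta}2+\frac\theta{s_0}$. Since $\theta\le C(s-2)$, we can fix $c$ so that $\theta C_1K\le\frac12$. H\"older's inequality gives $\|\we_t\|_{1,s}\le Ce^{t/2}\|\gb\|_{-1,s_0}$. Consequently
\[
\we=\int_0^\infty e^{-t}\we_t\dd t\in V\qquad\text{satisfies}\qquad\|\we\|_{1,s}\le C\|\gb\|_{-1,s_0}.
\]

We show that $\ve=\we$. For $\vp\in V_0$ the pressure term in \eqref{mom} vanishes, because $p=\mathcal Ep$. Since $\ve\in V$, the convective term equals $A(\mathcal L\vp,\ve)$. Thus
\[
A(\ve,\vp-\mathcal L\vp)=A(\mathcal S\gb,\vp)\qquad\text{for all }\vp\in V_0 .
\]
Applied to $\vp_t=e^{-t}e^{t\mathcal L}\vp$, this reads $-\frac{\mathrm d}{\mathrm dt}A(\ve,\vp_t)=e^{-t}A(\we_t,\vp)$. As $\vp_t\to0$ in $M^2$ when $t\to\infty$, integration gives $A(\ve-\we,\vp)=0$. Taking $\vp=\mathcal S\yb$ with $\yb\in C_c^\infty(\Omega)^N$, we get $\intO\yb\cdot(\ve-\we)=0$ for all such $\yb$.
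\end{proof}

In particular $\ve\cdot\vp\in W^{1,N'}$ for every $\vp\in M^2$, and so
\begin{equation}\label{skew}
\intO(\bb\cdot\nabla\vp)\cdot\ve=-\intO(\bb\cdot\nabla\ve)\cdot\vp\qquad\text{for all }\vp\in M^2 .
\end{equation}

\subsection{Energy estimate}
\begin{stw}\label{energy}
We have $\|\ve\|_{1,2}+\|p\|_2+\|\bb\|_N\le C$.
\end{stw}
\begin{proof}
Let $E=1+\|\ve\|_{1,2}$. Testing \eqref{mom} with $\ve$ and using \eqref{cond} and \eqref{skew}, we obtain
\begin{equation}\label{en}
A(\ve,\ve)=\intO\gb\cdot\ve .
\end{equation}
Since $p_\Omega$ is not yet bounded below, we work with $P=p+\Lambda$, where $\Lambda=\max(-p_\Omega,0)$. Equation \eqref{mom} holds with $P$ in place of $p$, and
\begin{equation}\label{rhoP}
\varrho^\gamma\le C_0(1+P_+).
\end{equation}
The set $\{\varrho\le2h\}$ has measure at least $|\Omega|/2$, and $p\le C_0$ on it. Hence
\begin{equation}\label{mean}
p_\Omega\le C_0+2|\Omega|^{-1}\|p-p_\Omega\|_1 .
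\end{equation}
Testing \eqref{mom} with $\nabla\mathcal N\eta$, $\eta\in L^{r'}$, estimates $\|p-p_\Omega\|_r$. As $P=p-p_\Omega+\max(p_\Omega,0)$, this gives
\begin{equation}\label{Pr}
\|P\|_r\le C(r)\big(E+\|\varrho|\ve|^2\|_r+\|\gb\|_{-1,r}\big),\qquad 1<r\le2 .
\end{equation}

It is enough to bound $E$, $\|P\|_2$ and $\|\bb\|_N$. Indeed, \eqref{rhoP} then bounds $\|\varrho\|_2$, and
\[
\tfrac12h|\Omega|\le\int_{\{\varrho\ge h/2\}}\varrho\le C|\{\varrho\ge h/2\}|^{1/2}.
\]
On this set $P\ge\Lambda-C_0$, so $\Lambda\le C$ and $\|p\|_2\le C$.

\smallskip\noindent\emph{The case $N=3$.} The mass is fixed, so by interpolation
\[
\|\gb\|_{6/5}\le C(1+\|\varrho\|_2)\le C(1+\|\varrho\|_6)^{3/5}.
\]
By \eqref{en}, $E$ obeys the same bound. Now \eqref{rhoP} and \eqref{Pr} give
\[
\|\varrho\|_6^3\le C(1+\|P\|_2)\le C\big(E+\|\varrho\|_6E^2+\|\gb\|_{6/5}\big)\le C(1+\|\varrho\|_6)^{11/5}.
\]
Thus $\|\varrho\|_6$, $E$, $\|P\|_2$ and $\|\bb\|_3$ are bounded.

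\smallskip\noindent\emph{The case $N=2$.} Put $X=1+\|P\|_2+\|\bb\|_2$, which is finite. We write $U\preceq X^\kappa$ if $U\le C(\delta)X^{\kappa+\delta}$ for every $\delta>0$. By \eqref{rhoP} and interpolation with the mass,
\begin{equation}\label{rhor}
\|\varrho\|_r\le CX^{2-2/r},\qquad 1\le r\le2 .
\end{equation}

\emph{Step 1: the velocity.} By \eqref{mass}, the part $\nabla\Phi$ of $\fr$ does not contribute to \eqref{en}. Since $W^{1,2}$ embeds in $L^s$ for all $s<\infty$, we get $E\le C(r)(1+\|\varrho\|_r)$ for every $r>1$. Therefore
\begin{equation}\label{E}
E\preceq X^0 .
\end{equation}
For $2<s\le3$ we have $\|\ve\|_\infty\le C(s-2)^{-1/2}\|\ve\|_{1,s}$. To see this, bound a compactly supported extension $\tilde\ve$ by $C|\nabla\tilde\ve|*|x|^{-1}$, and note that the $L^{s'}$ norm of $|x|^{-1}$ on a fixed disc is at most $C(s-2)^{-1/2}$.

Given $\delta\in(0,1)$, define $s$ by $\frac1s=\frac{1-\delta}2+\frac\delta{2+c/K}$. Then $s-2\ge 2c\delta/(3K)$, and $K\le X$. Proposition \ref{meyers}, \eqref{dual} and H\"older's inequality give $\|\ve\|_\infty\le C(\delta)X^{1/2}E^{1-\delta}X^\delta$. Hence
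\begin{equation}\label{vinf}
\|\ve\|_\infty\preceq X^{1/2}.
\end{equation}

\emph{Step 2: the momentum flux below $L^2$.} Consider the symmetric tensor
\[
\mathbb Y=\varrho\ve\otimes\ve+P\mathbb I-\mathbb S(\ve)\in L^2 .
\]
Fix $t$ with $\max(q',\frac43)<t<2$. Put $\theta=2-\frac2t\in(\frac12,1)$ and $\frac1{r_1}=\frac1q+\frac1t<1$. By \eqref{rhor},
\[
\|\gb\|_{r_1}\le CX^\theta,\qquad \|\varrho|\ve|^2\|_{4/3}\le CX^\theta E^2,\qquad \|\varrho|\ve|^2\|_r\le C(r)XE^2\quad(r<2).
\]
Together with \eqref{E} and with \eqref{Pr} for $r=\frac43$, these bounds give
\begin{equation}\label{Y}
\|\mathbb Y\|_{4/3}\preceq X^\theta,\qquad \|\mathbb Y\|_r\preceq X\quad\text{for each fixed }r<2 .
\end{equation}

\emph{Step 3: upper bound for the determinant.} Let $T=\tr\mathbb Y$ and $\phi=\mathcal NT$. The trace operator maps $W^{1,4/3}(\Omega)$ into $L^2(\partial\Omega)$, and $W^{1,r}\subset L^{r_1'}$ for some $r\in(1,2)$. So \eqref{Y} implies
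\[
|T_\Omega|+\|\nabla\phi\|_{L^2(\partial\Omega)}\preceq X^\theta,\qquad\|\nabla\phi\|_{r_1'}\preceq X .
\]
Testing \eqref{mom} with $\nabla\phi$, we find
\begin{equation}\label{test}
\intO\mathbb Y:\nabla^2\phi=f\intB\ve\cdot\nabla\phi-\intO\gb\cdot\nabla\phi\preceq X^{1+\theta}.
\end{equation}
Denote trace-free parts by ${}^\circ$. Then $\det\mathbb Y=\frac14T^2-\frac12|\mathbb Y^\circ|^2$. By \eqref{MT} with $\we=\vp=\nabla\phi$,
\[
\|(\nabla^2\phi)^\circ\|_2^2=\tfrac12\|T-T_\Omega\|_2^2-\intB\mathbb K\nabla\phi\cdot\nabla\phi .
\]
It follows that
\begin{align*}
\intO\mathbb Y:\nabla^2\phi&\ge\tfrac12\|T-T_\Omega\|_2^2-\tfrac12\|\mathbb Y^\circ\|_2^2-\tfrac12\|(\nabla^2\phi)^\circ\|_2^2\\
&=\intO\det\mathbb Y-\tfrac14|\Omega|T_\Omega^2+\tfrac12\intB\mathbb K\nabla\phi\cdot\nabla\phi .
\end{align*}
Since $2\theta<1+\theta$, comparison with \eqref{test} yields
\begin{equation}\label{det}
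\intO\det\mathbb Y\preceq X^{1+\theta}.
\end{equation}

\emph{Step 4: lower bound for the determinant.} The eigenvalues of $\varrho\ve\otimes\ve+P\mathbb I$ are $P$ and $P+\varrho|\ve|^2$. Hence
\[
\det\mathbb Y\ge P^2+P\varrho|\ve|^2-C\big(|\bb||\ve|+|P|+|\nabla\ve|\big)|\nabla\ve| .
\]
Where $\varrho\ge2C_0$, inequality \eqref{rhoP} gives $P\ge\varrho/(2C_0)$, so $P\varrho|\ve|^2\ge|\bb|^2/(2C_0)$. Elsewhere $|P|\varrho|\ve|^2+|\bb|^2\le\frac12P^2+C(1+|\ve|^4)$. Young's inequality now gives, a.e. in $\Omega$,
\[
\det\mathbb Y\ge c(P^2+|\bb|^2)-C\big(1+|\ve|^4+(1+|\ve|^2)|\nabla\ve|^2\big).
\]
We integrate and use \eqref{E}, \eqref{vinf} and \eqref{det}:
\[
X^2\le C\intO\det\mathbb Y+CE^4+C\|\ve\|_\infty^2E^2\preceq X^{1+\theta}.
\]
As $\theta<1$, we conclude that $X\le C$. Then $E\le C$ by \eqref{E}.
\end{proof}

\subsection{Bounds on the density}
\begin{stw}\label{bounds}
For all $s<\infty$ we have $\|\ve\|_{1,s}+\|p\|_s\le C(s)$. Moreover, there is $L\ge1$, depending on $\pi$ only through $C_0$, such that for every $t>0$:
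\begin{enumerate}
\item[(i)] if $\pi>L$ on $[t,\infty)$, then $\varrho\le Lt$ a.e.;
\item[(ii)] if $\pi<-L$ on $[0,t]$, then $\varrho\ge t/L$ a.e.
\end{enumerate}
\end{stw}

For $N=2$ the curvature of $\partial\Omega$ is only continuous, so the boundary term in \eqref{grad} needs some care. The next lemma moves it into the interior.

\begin{lemat}\label{bdry}
There is $\Theta\in\bigcap_{s<\infty}W^{1,s}(\Omega)$, depending only on $\Omega$, $\mu$ and $f$, with the following property. For $r>N$ and $\we\in M^{2r}$ there is a field $\yb$ with $\|\yb\|_r\le C(r)\|\we\|_{1,2r}$ and
\[
\intB\mathbb B\we\cdot\nabla\phi=\intO(\we\cdot\nabla\Theta)\Delta\phi+\intO\yb\cdot\nabla\phi\qquad\text{whenever }\nabla\phi\in M^2 .
\]
\end{lemat}
\begin{proof}
For an antisymmetric matrix field $Z\in W^{1,2}$ and for $\xi\in W^{2,2}$,
\begin{equation}\label{anti}
\intO\partial_jZ_{ij}\,\partial_i\xi=\intB Z_{ij}n_j\,\partial_i\xi .
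\end{equation}
If $N=3$, extend $\nb$ and $\mathbb B$ to $C^1(\overline\Omega)$. Put $\ue=\mathbb B\we$, which is tangent to $\partial\Omega$, and $Z_{ij}=u_in_j-u_jn_i$. Then \eqref{anti} with $\xi=\phi$ gives the claim with $\Theta=0$ and $y_i=\partial_jZ_{ij}$.

If $N=2$, then $\mathbb B\we=\beta\we$ on $\partial\Omega$ for a continuous scalar function $\beta$. The functional $\eta\mapsto\intB\beta(\eta-\eta_\Omega)$ is bounded by $C\|\nabla\eta\|_1$. By the Hahn--Banach theorem it equals $\intO\yb_0\cdot\nabla\eta$ for some $\yb_0\in L^\infty$. Put $\Theta=\mathcal Z\yb_0$ and $\beta_0=|\Omega|^{-1}\intB\beta$. With $\vp=\nabla\phi$ and $\eta=\we\cdot\vp\in W^{1,2}$ we get
\[
\intB\beta\we\cdot\vp=\intO\partial_i\Theta\,\partial_i(w_j\varphi_j)+\beta_0\intO\we\cdot\vp .
\]
For $Z_{ij}=w_i\varphi_j-w_j\varphi_i$ the right side of \eqref{anti} vanishes. By density, $\intO\partial_i\Theta\,\partial_jZ_{ij}=0$, and we add this identity to the previous one. Since $\partial_i\varphi_j=\partial_j\varphi_i$,
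\[
\partial_i(w_j\varphi_j)+\partial_jZ_{ij}=w_i\Delta\phi+(\partial_iw_j+\partial_jw_i)\varphi_j-\varphi_i\dyw\we .
\]
So the claim holds with $\yb=2\mathbb D(\we)\nabla\Theta-(\dyw\we)\nabla\Theta+\beta_0\we$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounds}]
Let $\ell=\gb-\bb\cdot\nabla\ve$. By \eqref{mom}, \eqref{cond} and \eqref{skew}, we have $\ve=\mathcal S\ell$, with $Q=p-p_\Omega$ in \eqref{st}. Lemma \ref{stokes} and Proposition \ref{energy} give
\begin{equation}\label{boot}
\|\ve\|_{1,s}+\|p\|_s\le C(s)(1+\|\ell\|_{-1,s}),\qquad 2\le s<\infty .
\end{equation}
By Propositions \ref{meyers} and \ref{energy}, $\|\ve\|_{1,s_1}\le C$ for a fixed $s_1\in(2,s_0]$. Then \eqref{dual} and \eqref{boot} give $\|p\|_{s_1}\le C$, so $\|\varrho\|_{\gamma s_1}\le C$. Thus $\|\bb\|_{q_1}\le C$ for a fixed $q_1\in(N,q]$, and
\[
|\ell|\le W(1+|p|+|\nabla\ve|),\qquad W=C(|\fr|+|\vfr|+|\bb|),\qquad\|W\|_{q_1}\le C .
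\]
By \eqref{emb} and \eqref{boot}, a bound for $\|\ve\|_{1,s}+\|p\|_s$ implies a bound with any finite exponent $\tilde s$ such that $\frac1{\tilde s}\ge\frac1s-(\frac1N-\frac1{q_1})$. Finitely many steps prove the first assertion. In particular $\|\ell\|_r\le C$ for a fixed $r>N$.

Apply Lemma \ref{bdry} to $\we=\ve$, and put $\widetilde G=G-\ve\cdot\nabla\Theta$. For $\nabla\phi\in M^2$, equations \eqref{st} and \eqref{grad} give
\[
\intO\widetilde G\,\Delta\phi=-\intO(\ell-\yb)\cdot\nabla\phi=\intO\mathcal Z(\ell-\yb)\,\Delta\phi .
\]
Hence $\widetilde G-\widetilde G_\Omega=\mathcal Z(\ell-\yb)$ is bounded in $W^{1,r}$. The mean $\widetilde G_\Omega$ is bounded too, so $\|\widetilde G\|_\infty\le C_2$.

The pair $\sigma=e^{-\Theta/\lambda}\varrho$, $\ue=e^{\Theta/\lambda}\ve$ satisfies the hypotheses of Lemma \ref{level}, and $\lambda\dyw\ue=e^{\Theta/\lambda}(p-\widetilde G)$. Therefore
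\[
\int_{\{\sigma\in I\}}e^{\Theta/\lambda}(p-\widetilde G)=0\qquad\text{for every interval }I .
\]
Let $\kappa=\exp(\|\Theta\|_\infty/\lambda)$ and $L=\max(C_2,\kappa^2)$. In case (i) the integrand is positive on $\{\sigma\ge\kappa t\}$. This set is therefore null, and $\varrho\le\kappa^2t$. In case (ii) the integrand is negative on $\{\sigma\le t/\kappa\}$, and in the same way $\varrho\ge t/\kappa^2$.
\end{proof}

By \eqref{growth}, (i) applies for large $t$. Under \eqref{sing}, (ii) applies for small $t$. This proves Theorem \ref{main}(a).

\section{Approximation}
Since the estimates above hold for every weak solution, the usual elliptic regularisation \cite{lions,ns} is enough for existence. We give the details because our pressure is merely continuous.

Let $\pi$ be non-decreasing. For $k\ge2h$ put
\[
\pi_k(t)=\max(\pi(t),-k)+(t-k)_+^4 .
\]
This function is finite, continuous and non-decreasing on $[0,\infty)$. It satisfies \eqref{growth}, and \eqref{C0} with the same $C_0$ as $\pi$. For $\eps>0$ we look for $(\varrho,\ve)\in W^{1,4}\times M^2$ with $\varrho\ge0$ and $\varrho_\Omega=h$ such that, writing now $\bb=\varrho\ve-\eps\nabla\varrho$,
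\begin{gather}
\intO\bb\cdot\nabla\eta=0\qquad\text{for all }\eta\in W^{1,4/3},\label{amass}\\
A(\ve,\vp)=\intO\Big((\bb\cdot\nabla\vp)\cdot\ve+\pi_k(\varrho)\dyw\vp+(\varrho\fr+\vfr)\cdot\vp\Big)\qquad\text{for all }\vp\in M^2 .\label{amom}
\end{gather}

\begin{tw}\label{approx}
The system \eqref{amass}, \eqref{amom} has a solution such that
\begin{equation}\label{aest}
\|\ve\|_{1,2}+\|\varrho\|_8+\|\pi_k(\varrho)\|_2+\|\bb\|_3+\sqrt\eps\|\nabla\varrho\|_2\le C(k),\qquad\intO\varrho\dyw\ve\le0,
\end{equation}
with $C(k)$ independent of $\eps$.
\end{tw}

We first solve the continuity equation for a given velocity.

\begin{lemat}\label{cont}
For $\ve\in L^4(\Omega)^N$, equation \eqref{amass} has a unique solution $\varrho\in W^{1,4}$ with $\varrho_\Omega=h$, and $\varrho\ge0$. The map $\ve\mapsto\varrho$ from $L^4$ to $W^{1,4}$ is continuous and bounded on bounded sets.
\end{lemat}
\begin{proof}
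Let $\varrho\in W^{1,4}$ solve \eqref{amass}, with any mean. Testing with $\eta_\delta=\min(\varrho_+/\delta,1)$ gives
\[
\eps\|\nabla\eta_\delta\|_2\le\|\ve\|_{L^2(\{0<\varrho<\delta\})}\to0\qquad\text{as }\delta\to0^+ .
\]
So the indicator of $\{\varrho>0\}$ is a.e. constant. The same holds for $-\varrho$, and hence $\varrho$ does not change sign.

The problem is equivalent to $\varrho-\eps^{-1}\mathcal Z(\varrho\ve)=h$ in $C(\overline\Omega)$. The operator $\varrho\mapsto\mathcal Z(\varrho\ve)$ is compact on this space and depends continuously on $\ve\in L^4$. A solution of the homogeneous equation has mean zero and one sign, so it vanishes. The Fredholm alternative gives existence, uniqueness and continuous dependence. Finally,
\[
\|\varrho\|_{1,4}\le C(\eps)(1+\|\ve\|_4\|\varrho\|_\infty),\qquad\|\varrho\|_\infty\le\delta\|\varrho\|_{1,4}+C(\delta)\|\varrho\|_1 .
\]
Since $\|\varrho\|_1=h|\Omega|$, boundedness follows.
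\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Given $\ve\in L^4$, take $\varrho$ from Lemma \ref{cont}. Let $\mathcal T\ve\in M^2$ represent the right side of \eqref{amom} in the scalar product $A$. The map $\mathcal T\colon L^4\to L^4$ is continuous and compact. By the Leray--Schauder theorem, it suffices to prove \eqref{aest} for all solutions of $\ve=t\mathcal T\ve$, $0<t\le1$.

Let $\beta\in C^1([0,\infty))$ be non-decreasing and constant near $0$. Testing \eqref{amass} with $\int_0^\varrho\beta'(s)s^{-1}\dd s$ gives
\[
\intO\beta(\varrho)\dyw\ve=-\eps\intO\frac{\beta'(\varrho)}\varrho|\nabla\varrho|^2\le0 .
\]
As $\varrho$ is bounded, uniform approximation extends the inequality to $\beta=\pi_k$ and to $\beta(s)=s$.

Test $\ve=t\mathcal T\ve$ with $\ve$. The convective term vanishes by \eqref{amass}, so $\|\ve\|_{1,2}\le Ct(1+\|\varrho\|_3)$. Since $\bb=\varrho\ve-\nabla\mathcal Z(\varrho\ve)$, we also have $\|\bb\|_3\le C\|\varrho\|_6\|\ve\|_6$.

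Next test with $\nabla\mathcal N\pi_k(\varrho)$ and divide by $t$. The mean of $\pi_k(\varrho)$ is at least $-k$ and is bounded above as in \eqref{mean}. We obtain
\[
\|\varrho\|_8^4\le C(k)(1+\|\pi_k(\varrho)\|_2)\le C(k)(1+\|\varrho\|_6)^3 .
\]
This bounds the first four terms in \eqref{aest}. For the fifth, testing \eqref{amass} with $\varrho$ gives $\eps\|\nabla\varrho\|_2^2=-\frac12\intO\varrho^2\dyw\ve\le C(k)$.
\end{proof}

\section{Passage to the limit}
We let $\eps\to0$ with $k$ fixed. As in \cite{lions,las}, the pressure is identified through compactness of the effective viscous flux and Minty's argument.

\begin{stw}\label{limit}
Problem \eqref{NS}, \eqref{BC} with pressure $\pi_k$ has a weak solution.
\end{stw}
\begin{proof}
Let $(\varrho_\eps,\ve_\eps)$ be given by Theorem \ref{approx}, and let $p_\eps=\pi_k(\varrho_\eps)$. Along a sequence $\eps\to0$,
\[
\varrho_\eps\rightharpoonup\varrho\ \text{ in }L^8,\qquad p_\eps\rightharpoonup\overline p\ \text{ in }L^2,\qquad \ve_\eps\rightharpoonup\ve\ \text{ in }M^2,\qquad\ve_\eps\to\ve\ \text{ in }L^4 .
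\]
Since $\eps\nabla\varrho_\eps\to0$ in $L^2$, we have $\bb_\eps\rightharpoonup\varrho\ve$ in $L^3$ and $\bb_\eps\otimes\ve_\eps\rightharpoonup\varrho\ve\otimes\ve$ in $L^2$. So $(\varrho,\ve)$ satisfies Definition \ref{def} with $\overline p$ in place of the pressure.

Let $G_\eps=p_\eps-\lambda\dyw\ve_\eps$. Testing \eqref{amom} with gradients of functions in $C_c^\infty(\Omega)$ gives
\[
\Delta G_\eps=\dyw(\varrho_\eps\fr+\vfr-\bb_\eps\cdot\nabla\ve_\eps).
\]
The field in brackets is bounded in $L^{6/5}$, and $G_\eps$ is bounded in $L^2$. By interior regularity, $G_\eps$ is bounded in $W^{1,6/5}_{\rm loc}$. Hence $G_\eps\to\overline p-\lambda\dyw\ve$ strongly in $L^{3/2}(\Omega)$. By \eqref{aest} and Lemma \ref{level},
\[
\limsup\intO p_\eps\varrho_\eps\le\lim\intO G_\eps\varrho_\eps=\intO\overline p\varrho-\lambda\intO\varrho\dyw\ve=\intO\overline p\varrho .
\]

Extend $\pi_k$ by $\pi_k(0)$ to negative arguments. Then $s\mapsto s+\pi_k(s)$ is a bijection of $\mathbb R$ with Lipschitz inverse. So there is $\sigma\in L^2$ with $\sigma+\pi_k(\sigma)=\varrho+\overline p$, and $\pi_k(\sigma)\in L^2$. By monotonicity,
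\[
0\le\limsup\intO(p_\eps-\pi_k(\sigma))(\varrho_\eps-\sigma)\le\intO(\overline p-\pi_k(\sigma))(\varrho-\sigma)=-\|\varrho-\sigma\|_2^2 .
\]
Thus $\sigma=\varrho$ and $\overline p=\pi_k(\varrho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Proposition \ref{bounds} applies to the solutions $(\varrho_k,\ve_k)$ of Proposition \ref{limit}, with $L$ independent of $k$. Choose $t_1$ with $\pi(t_1)>L$. Since $\pi_k\ge\pi$, we have $\varrho_k\le Lt_1$. If $\pi(0)$ is finite, then $\pi_k=\pi$ on $[0,Lt_1]$ for large $k$, and we are done.

If \eqref{sing} holds, choose $t_0\in(0,h)$ with $\pi(t_0)<-L$. For $k>L$ we have $\pi_k<-L$ on $[0,t_0]$, so $\varrho_k\ge t_0/L$. For large $k$, $\pi_k=\pi$ on $[t_0/L,Lt_1]$. Then $(\varrho_k,\ve_k)$ solves the original problem.
\end{proof}

\section{Sublinear pressure laws}
In this section we prove Theorem \ref{sharp}. We may assume that $0\in\Omega$, and we use polar coordinates $(r,\vartheta)$.

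\subsection{A solution with unbounded density}
The singular solution is a radial flow with alternating sectors of inflow and outflow. It is a compressible counterpart of the Jeffery--Hamel flows of an incompressible fluid; see \cite{sverak}. Put
\[
\alpha=\frac{1-\gamma}{1+\gamma}\in(0,1),\qquad m=\mu(1-\alpha)+\lambda(1+\alpha),\qquad \kappa=\frac{(1-\alpha)m}\mu .
\]

\begin{lemat}\label{ode}
There are $\Gamma>0$ and a smooth non-constant function $y>-1$ on the unit circle $S^1$ such that
\begin{equation}\label{profile}
y''=\Gamma y^2(1+y)^{1/\gamma}-(1-\alpha)^2y-\kappa,\qquad\int_{S^1}y(1+y)^{1/\gamma}\dd\vartheta=0 .
\end{equation}
\end{lemat}
\begin{proof}
Set $\Gamma=\kappa/\eps^2$ and $y(\vartheta)=\eps z(\vartheta\sqrt{\kappa/\eps})$. The equation becomes
\[
z''=z^2(1+\eps z)^{1/\gamma}-1-\eps\kappa^{-1}(1-\alpha)^2z,
\]
which makes sense also for $\eps=0$. We solve it with $z(0)=z_0\in[0,1)$ and $z'(0)=0$. Let $T(\eps,z_0)$ be the first positive zero of $z'$, and let
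\[
I(\eps,z_0)=\int_0^Tz(1+\eps z)^{1/\gamma}\dd t .
\]
Whenever $T$ is finite, $z$ is even and $2T$-periodic.

For $\eps=0$ we have $\frac12z'^2+U(z)=U(z_0)$, where $U(z)=z-z^3/3$. The solution oscillates between $z_0$ and a point $z_-\in(-2,-1)$, and $z''\ne0$ at both turning points. Moreover,
\[
I(0,z_0)=\int_{z_-}^{z_0}\frac{z\dd z}{\sqrt{2(U(z_0)-U(z))}} .
\]
Clearly $I(0,0)<0$. As $z_0\to1$, the integral over $z<0$ stays bounded, since $z_-\to-2$ and $U'(-2)\ne0$. The integral over $z>0$ tends to infinity by Fatou's lemma, since $U(1)-U(z)=\frac13(1-z)^2(z+2)$. Fix $z_1\in(0,1)$ with $I(0,z_1)>0$.

By continuous dependence and the implicit function theorem, there is $\eps_0\in(0,\frac13)$ with the following properties. On the rectangle $[0,\eps_0]\times[0,z_1]$ the functions $T>0$ and $I$ are finite and continuous, $|z|<3$, and
\[
I(\eps,0)<0<I(\eps,z_1).
\]
For a large integer $n$, the function $J=2nT\sqrt{\eps/\kappa}-|S^1|$ is negative on the side $\eps=0$ and positive on the side $\eps=\eps_0$. By the Poincar\'e--Miranda theorem, $I$ and $J$ have a common zero in the rectangle, necessarily with $\eps>0$. The corresponding $y$ has period $|S^1|/n$ and satisfies \eqref{profile}.
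\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Take $\Gamma$ and $y$ from Lemma \ref{ode}, and define $c>0$ by $\alpha c^{1+1/\gamma}=\mu m\Gamma$. Put
\[
\ve_*=\frac cm\,r^\alpha y(\vartheta)\,\mathbf e_r,\qquad \varrho_*=r^{-1-\alpha}\big(c(1+y(\vartheta))\big)^{1/\gamma}.
\]
The momentum $\varrho_*\ve_*$ is a constant multiple of $r^{-1}y(1+y)^{1/\gamma}\mathbf e_r$. By the integral condition in \eqref{profile}, it equals $\nabla^\perp\psi$ for a smooth function $\psi(\vartheta)$ on $S^1$. Here $\nabla^\perp=(-\partial_2,\partial_1)$.

Since $\gamma(1+\alpha)=1-\alpha$, we compute
\[
G_*:=\varrho_*^\gamma-\lambda\dyw\ve_*=cr^{\alpha-1}\Big(1+\frac{\mu(1-\alpha)}my\Big),\qquad\omega_*:=\rot\ve_*=-\frac cmr^{\alpha-1}y' .
\]
The unforced momentum equation with pressure $\varrho^\gamma$ reads $\varrho_*\ve_*\cdot\nabla\ve_*+\nabla G_*=\mu\nabla^\perp\omega_*$. Its angular component, $r^{-1}\partial_\vartheta G_*=\mu\partial_r\omega_*$, holds identically. Its radial component, divided by $r^{\alpha-2}$, is
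\[
\frac{\alpha c^{2+1/\gamma}}{m^2}y^2(1+y)^{1/\gamma}-(1-\alpha)c\Big(1+\frac{\mu(1-\alpha)}my\Big)=\frac{\mu c}my'' .
\]
This is the equation in \eqref{profile}. So $(\varrho_*,\ve_*)$ solves the unforced system in $\mathbb R^2\setminus\{0\}$.

The function $\varrho_*$ is locally integrable and tends to infinity at $0$. Choose $R$ so small that $\overline{B_{2R}}\subset\Omega$, $\int_{B_{2R}}\varrho_*<h|\Omega|$, and $\pi(\varrho_*)=\varrho_*^\gamma$ in $B_{2R}$. Let $\zeta\in C_c^\infty(B_{2R})$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $B_R$. Define
\[
\varrho=\zeta\varrho_*+(1-\zeta)h_1,\qquad \ve=\varrho^{-1}\nabla^\perp(\zeta\psi),
\]
where the constant $h_1>0$ is determined by $\varrho_\Omega=h$. In $\Omega\setminus\{0\}$ put
\[
\vfr=\dyw\big(\varrho\ve\otimes\ve+\pi(\varrho)\mathbb I-\mathbb S(\ve)\big).
\]
This field is smooth, and it vanishes near $0$ and near $\partial\Omega$.

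Each term of the momentum flux is $O(r^{\alpha-1})$ at the origin. It is therefore square integrable, and its integral over $\partial B_r$ tends to $0$ with $r$. Integration by parts in $\Omega\setminus B_r$ gives \eqref{mom}. Equation \eqref{mass} holds because $\zeta\psi\in W^{1,1}_0(\Omega)$. Thus $(\varrho,\ve)$ is a weak solution with unbounded density. Finally, $\nabla\ve_*$ is non-zero and homogeneous of degree $\alpha-1$, and $(1-\alpha)(1+1/\gamma)=2$. Hence $\nabla\ve\notin L^{1+1/\gamma}$.
\end{proof}

\subsection{Non-existence of solutions with bounded density}
Here the obstruction is hydrostatic: with a sublinear pressure, a fluid at rest in a steep potential well can have only a limited mass.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Choose $0<\beta\le1$ with $\beta<2(1-\gamma)$, taking $\beta=1$ if $\gamma<\frac12$. Let $\Phi=-D|x|^\beta$ with $D>0$. Then $\Phi\in W^{1,q}$ for some $q>2$, and $\nabla\Phi$ is bounded if $\beta=1$. Consider the enthalpy
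\[
H(t)=-\int_t^\infty\frac{\pi'(s)}s\dd s .
\]
It equals $-\frac\gamma{1-\gamma}t^{\gamma-1}$ for large $t$, and $H(0^+)=-\infty$ by \eqref{sing}. So $H$ is an increasing bijection of $(0,\infty)$ onto $(-\infty,0)$.

Near $0$, the function $H^{-1}(-D|x|^\beta)$ is a multiple of $|x|^{-\beta/(1-\gamma)}$, so it is integrable over $\Omega$. It decreases to $0$ as $D\to\infty$. We fix $D$ so that
\begin{equation}\label{small}
\intO H^{-1}(\Phi)<h|\Omega| .
\end{equation}

Suppose that $(\varrho,\ve)$ is a weak solution with $\varrho\in L^\infty$. Then $\varrho\ve\in L^s$ for all $s<\infty$. So we may test \eqref{mom} with $\ve$, and \eqref{mass} with $|\ve|^2$ and $\Phi$. Together with Lemma \ref{level}, this gives $A(\ve,\ve)=0$. Hence $\ve=0$ and $\nabla\pi(\varrho)=\varrho\nabla\Phi\in L^q$.

It follows that $\pi(\varrho)\in W^{1,q}\subset C(\overline\Omega)$. By \eqref{sing} and $\pi'>0$, the density belongs to $W^{1,q}$ and is bounded away from $0$. The chain rule gives $H(\varrho)=\Phi+H(\varrho(0))<\Phi$. Therefore $\varrho<H^{-1}(\Phi)$ a.e., and \eqref{small} contradicts $\varrho_\Omega=h$.
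\end{proof}

\end{document}
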